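\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\gm}{\boldsymbol\gamma}
\newcommand{\E}{\mathscr E}
\newcommand{\pl}{\partial}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Wiener criterion for parabolic fractional $p$-Laplacian]{The Wiener criterion for parabolic fractional $p$-Laplacian and its critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For parabolic fractional $p$-Laplace equations with measurable kernels and $p>2N/(N+s)$, a lateral boundary point is shown to be regular if and only if the elliptic Wiener integral diverges. For $1<p<2N/(N+s)$ the criterion is false: we construct a kernel and a point at which the integral diverges but smooth data are not attained. The construction also disproves the Wiener test for local $p$-Laplace type equations with measurable coefficients when $1<p<2N/(N+1)$.

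\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 35R11, 35K65, 35K67, 31C45

\noindent{\bf Key Words:} Wiener criterion, boundary regularity, nonlocal operators, intrinsic scaling
\end{abstract}
\maketitle

\section{Introduction}

Let $E\subset\rn$ be bounded and open. This paper determines where the solution of
\begin{equation}\label{eq}
\pl_tu+\mathscr Lu=0\ \text{ in }E\times(0,\infty),\qquad u=g\ \text{ outside $E$ and at }t=0,
\end{equation}
takes its lateral data continuously. Here $p>1$, $s\in(0,1)$, $J(a)=|a|^{p-2}a$,
\[
\mathscr Lu(x,t)={\rm P.V.}\int_{\rn}K(x,y,t)\,J\big(u(x,t)-u(y,t)\big)\dd y,
\]
and $K$ is a measurable function with
\begin{equation}\label{K}
\frac{C_o}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{C_1}{|x-y|^{N+sp}}.
\end{equation}
We call $N,s,p,C_o,C_1$ the \emph{data}. The letter $\gm$ stands for positive constants depending only on them.

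A point $(x_o,t_o)\in\pl E\times(0,\infty)$ is \emph{regular} if, for every $g\in C_c^\infty(\mathbb R^{N+1})$, the solution of \eqref{eq} tends to $g(x_o,t_o)$ at that point. With the capacity defined in Section~\ref{S:not}, put
\[
\delta(\rho)=\rho^{sp-N}\capa\big(\overline B_\rho(x_o)\setminus E;\,B_{2\rho}(x_o)\big),\qquad p_*=\frac{2N}{N+s}.
\]
Wiener's condition at $x_o$ reads
\begin{equation}\label{W}
\int_0^1\delta(\rho)^{\frac1{p-1}}\frac{\dd\rho}{\rho}=\infty .
\end{equation}

\begin{theorem}\label{T1}
Let $p>p_*$ and let $K$ satisfy \eqref{K}. A point $(x_o,t_o)\in\pl E\times(0,\infty)$ is regular if and only if \eqref{W} holds.
\end{theorem}

The lower bound on $p$ cannot be decreased.

\begin{theorem}\label{T2}
Let $1<p<p_*$. There exist a bounded open set $E$ with $0\in\pl E$, a kernel satisfying \eqref{K} and a datum $g\in C_c^\infty(\mathbb R^{N+1})$, such that \eqref{W} holds at $x_o=0$ and yet
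\[
\liminf_{E\ni x\to0}u(x,1)<g(0,1).
\]
\end{theorem}

The same phenomenon occurs for equations of second order.

\begin{theorem}\label{T3}
Let $N\ge2$ and $1<p<2N/(N+1)$. The conclusion of Theorem~\ref{T2} holds for the Cauchy--Dirichlet problem of an equation
\begin{equation}\label{loc}
\pl_tu-\operatorname{div}\big(a(x,t)|Du|^{p-2}Du\big)=0,
\end{equation}
where $a$ is measurable and lies between two positive constants, and \eqref{W} is formed with $s=1$ and the usual $p$-capacity.
\end{theorem}

\begin{remark}
For $p>p_*$, regularity thus depends neither on $t_o$ nor on $K$. By \cite{KLL}, it is equivalent to regularity for the elliptic fractional $p$-Laplacian.
\end{remark}

\begin{remark}
The endpoint $p=p_*$ is not decided here, nor is the necessity of \eqref{W} for $p\le p_*$. The kernel of Theorem~\ref{T2} and the coefficient of Theorem~\ref{T3} depend on time.
\end{remark}

\subsection{Novelty and Significance}
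For quasilinear elliptic equations, the sufficiency of Wiener's condition is due to Maz'ya \cite{Ma} and Gariepy and Ziemer \cite{GZ}, and its necessity for all $p$ to Kilpel\"ainen and Mal\'y \cite{KM}. The nonlocal elliptic criterion was proved by Kim, Lee and Lee \cite{KLL}; see also \cite{Bj} for the fractional Laplacian.

For the prototype parabolic $p$-Laplace equation the criterion holds for every $p>1$, by barrier arguments \cite{KL,BBGP}. With measurable coefficients, sufficiency is known for $p>2N/(N+1)$; see \cite{Sk,GLL,GL1}. For smaller $p$, Gianazza and Liao \cite{GL2} obtained a sufficient condition of Wiener type with an exponent larger than $1/(p-1)$. Theorem~\ref{T3} shows that such a loss is unavoidable below the critical exponent.

For \eqref{eq}, interior H\"older continuity was established by Liao \cite{L}, and intrinsic Harnack inequalities have appeared recently \cite{Pr,SSY,CDS}. We know of no earlier characterization of regular boundary points for this class of equations.

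Our starting point is the method of \cite{L}, from which we take two ideas. The first is that the energy estimate contains a product of the positive and the negative truncation (cf.~also \cite{Co}), which turns positivity in measure into a pointwise bound for every $p>1$. The second is to state each step as an alternative involving the tail, and to control the tail by the earlier steps. At the boundary, three further points arise.

First, the complement of $E$ may have measure zero. We show that a set of relative capacity $\delta$ produces positivity in measure, at the level $\delta^{1/(p-1)}$, on \emph{every} time slice. No Harnack inequality is used. Second, the gain at one scale can be far smaller than the tail, so the tail alternative cannot be excluded as in \cite{L}. As in the elliptic theory \cite{KLL}, we sum the tails instead. Third, for $p<p_*$ the potential of a small ball reacts faster at large distances than at small ones. A time-dependent kernel can then hold back a fixed fraction of the flux at each scale in turn. This gives the counterexamples.

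We also borrow the truncation estimates of Boccardo and Gallou\"et \cite{BG}, the idea of passing to a subsequence of scales from \cite{GL1}, and the iteration of \cite{KM}, which was adapted to local parabolic equations in \cite{LSS}.

\subsection{Definitions and Notations}\label{S:not}
\subsubsection{Function Spaces}
We write $\Delta f=f(x)-f(y)$ and
\[
[f]^p=\iint\frac{|\Delta f|^p}{|x-y|^{N+sp}}\dd x\dd y,\qquad
\E(f,\varphi)=\frac12\iint K\,J(\Delta f)\,\Delta\varphi\dd x\dd y .
\]
For open $\Omega$, the space $X(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\rn)\cap L^2(\rn)$. Let $F$ be a compact subset of a ball $B$. A Lipschitz function $0\le\phi\le1$ is \emph{admissible} for $(F,B)$ if it has compact support in $B$ and equals $1$ near $F$. We let $\capa(F;B)$ be the infimum of $[\phi]^p$ over such functions.

\subsubsection{Notion of Weak Solution}
A \emph{super(sub)-solution} in $\Omega\times I$ is a bounded function $v$ on $\rn\times I$, of class $C(I;L^2_{\rm loc})\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\rn))$, such that
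\[
-\iint v\,\pl_t\varphi\dd x\dd t+\int\E(v,\varphi)\dd t\ge(\le)\,0\qquad\text{for all }0\le\varphi\in C_c^\infty(\Omega\times I).
\]
A \emph{solution} is both. It has \emph{exterior datum} $g$ if $v-g\in L^p(0,T;X(\Omega))$ for all $T>0$. For bounded $\Omega$, a bounded Lipschitz datum $g$ with compact support in space, and a bounded initial datum, the theory of monotone operators \cite[Chapter~2]{Li} gives a unique solution. The comparison principle and the rules for testing are recalled in Appendix~\ref{A2}.

\subsubsection{Some Notations}
Balls without a center are centered at $0$. We put $f_M=\min\{f,M\}$, $p'=p/(p-1)$, and
\[
\Tail(v;B_\rho\times I)=\essup_{t\in I}\Big(\rho^{sp}\int_{\rn\setminus B_\rho}\frac{|v(y,t)|^{p-1}}{|y|^{N+sp}}\dd y\Big)^{\frac1{p-1}} .
\]
When $p>p_*$, and only then, we can fix $q>\max\{p,p'\}$ such that $W^{s,p}(B_1)$ imbeds into $L^q(B_1)$. We then set
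\begin{equation}\label{kappa}
\kappa=1-\frac pq\in(0,1),\qquad\text{so that}\quad p+\kappa>2 .
\end{equation}
The change of variables $v\mapsto d^{-1}v(\rho x,d^{2-p}\rho^{sp}t)$ preserves the class \eqref{K}.

\section{Energy Estimates}

\begin{lemma}\label{L:ext}
Let $u$ solve \eqref{eq}, let $B\times I\subset\rn\times(0,\infty)$ be a cylinder, and let $k\ge\sup_{B\times I}g$. Then $\max\{u,k\}$ is a sub-solution in $B\times I$. Moreover, $\zeta(u-k)_+\in X(E)$ for a.e.\ $t\in I$ and all $\zeta\in C_c^\infty(B)$.
\end{lemma}
\begin{proof}
The second claim follows from $(u-k)_+\le|u-g|$ in $B\times I$. For the first, test with $\theta\varphi$, where $\theta=\min\{1,(u-k)_+/\varepsilon\}$ and $0\le\varphi\in C_c^\infty(B\times I)$. If $u(x)>u(y)$, then $\theta(x)\ge\theta(y)$, whence
\[
\Delta(\theta\varphi)\ge\theta(x)(\Delta\varphi)_+-\theta(y)(\Delta\varphi)_- .
\]
Multiply by $J(\Delta u)$ and let $\varepsilon\to0$. The right-hand side converges dominatedly. Its limit equals $J(\Delta\max\{u,k\})\Delta\varphi$, except when $u(x)>k\ge u(y)$. In that case it is $J(\Delta u)(\Delta\varphi)_+$, which is not smaller.
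\end{proof}

Let $F$ be a compact subset of a ball $B$, let $\phi_o$ be admissible for $(F,B)$, and let $H>0$. The \emph{potential of $F$ in $B$ of height $H$} is the solution $U$ in $(B\setminus F)\times(0,\infty)$ with exterior datum $H\phi_o$ and initial datum zero. Thus $0\le U\le H$ and $U(\cdot,0)=H\chi_F$. Fix $T>0$ and a function $\zeta$ admissible for $(F,B)$, and define
\begin{gather*}
\mathfrak m(t)=\frac H2|F|+\frac1H\Big(\frac12\int U^2(x,t)\dd x+\int_0^t\E(U,U)\dd\tau\Big),\\
\Gamma=\inf\Big\{H\int\phi^2\dd x+TH^{p-1}[\phi]^p:\ \phi\in\phi_o+X(B\setminus F)\Big\},\\
\mathcal O=\int_0^T\!\!\iint K|\Delta U|^{p-1}|\Delta\zeta|\dd x\dd y\dd t .
\end{gather*}
One may think of $\mathfrak m$ as the mass emitted by $F$, and of $\mathcal O$ as a bound for the mass that escapes.

\begin{proposition}\label{P:en}
For all $p>1$, $M>0$ and $t\in[0,T]$,
\begin{gather}
\mathfrak m(t)\le\gm\Gamma,\qquad \Gamma\le\gm\fint_0^T\mathfrak m\dd\tau,\label{e1}\\
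M\big|\{U(\cdot,t)\ge M\}\big|+\frac1M\int_0^T[U_M]^p\dd\tau\le\gm\Gamma,\label{e2}\\
\int U(x,t)\zeta\dd x\ge\mathfrak m(t)-\mathcal O,\label{e3}\\
\int U_M(x,T)\zeta\dd x\ge\frac12\int U_M(x,t)\zeta\dd x-\mathcal O.\label{e4}
\end{gather}
\end{proposition}
\begin{proof}
For $\phi\in\phi_o+X(B\setminus F)$, testing with $U-H\phi$ gives
\[
\frac12\int(U-H\phi)^2(x,t)\dd x+\int_0^t\E(U,U)\dd\tau=\frac{H^2}2\int_{B\setminus F}\phi^2\dd x+H\int_0^t\E(U,\phi)\dd\tau .
\]
Young's inequality and $|F|\le\int\phi^2$ yield the first part of \eqref{e1}. For a.e.\ $t$, the function $U(\cdot,t)/H$ competes in the definition of $\Gamma$. Hence
\[
\int_0^T\mathfrak m\dd t\ge\frac1H\int_0^{T/2}\Big(\frac12\int U^2\dd x+\frac T2\E(U,U)\Big)\dd t\ge\frac{T\Gamma}{\gm}.
\]

For $M\le H$, test with $U_M-MU/H$ and put $\Theta(\sigma)=\int_0^\sigma\min\{\tau,M\}\dd\tau$. As $\Theta(H)\le MH$, we get
\[
\int\Theta(U(x,t))\dd x+\int_0^t\E(U,U_M)\dd\tau\le M\mathfrak m(t).
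\]
This implies \eqref{e2}. The case $M>H$ follows from the case $M=H$. Testing with $\zeta-U/H$ gives $\int U(x,t)\zeta\dd x+\int_0^t\E(U,\zeta)\dd\tau=\mathfrak m(t)$, and so \eqref{e3}.

In \eqref{e4} we may assume $M\le H$. Test with $\theta(U)\zeta$ over $(t,T)$, where $\theta(\sigma)=(1-\sigma/M)_+$. Since $\theta$ is non-increasing, $J(\Delta U)\Delta(\theta(U)\zeta)\le|\Delta U|^{p-1}|\Delta\zeta|$. Finally, $\int_0^\sigma\theta$ lies between $\frac12\sigma_M$ and $\sigma_M$ for $\sigma\ge0$.
\end{proof}

\section{Preliminary Tools}

In this section $p>p_*$. The first lemma passes from capacity to measure at a prescribed time.

\begin{lemma}\label{L:cap}
There exist $T,c_1,\alpha\in(0,1)$, depending only on the data, with the following property. Let $F\subset\overline B_1$ be compact with $\capa(F;B_2)>0$, and let $U$ be its potential in $B_4$ of height $H=\capa(F;B_2)^{-1/(p-1)}$. Then
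\[
\big|\{U(\cdot,T)\ge c_1\}\big|\ge\alpha|B_4| .
\]
\end{lemma}
\begin{proof}
Let $T\le1$, and fix $\zeta$ admissible for $(\overline B_2,B_4)$. Note that $H\ge1/\gm$. We first claim that
\begin{equation}\label{G}
T/\gm\le\Gamma\le\gm .
\end{equation}
By (C1) of Appendix~\ref{A1}, every competitor for $\Gamma$ has $[\phi]^p\ge H^{1-p}/\gm$, which gives the lower bound. By (C2) there is a competitor with $[\phi]^p\le\gm H^{1-p}$ and $|\{\phi>0\}|\le\gm H^{-q/p'}\le\gm/H$. This gives the upper bound.

The Sobolev inequality gives $M^p|\{U(\cdot,t)\ge M\}|^{1-\kappa}\le\gm[U_M(\cdot,t)]^p$. Together with \eqref{e2},
\begin{equation}\label{dist}
\int_0^T\big|\{U(\cdot,t)\ge M\}\big|\dd t\le\gm\,\Gamma^{1+\kappa}M^{1-p-\kappa}\qquad\text{for all }M>0 .
\end{equation}

Next we bound $\mathcal O$. Let $A>1$, and split the pairs $(x,y)$ according to the size of $\max\{U(x),U(y)\}$. We use H\"older's inequality, \eqref{e2} and $\int K|\Delta\zeta|^p\dd y\le\gm$. The pairs with maximum below $A\Gamma$ contribute at most $\gm(A\Gamma^2)^{1/p'}T^{1/p}$. For $M=2^iA\Gamma$, $i\ge0$, the pairs with maximum in $[M,2M)$ contribute at most
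\[
\gm(M\Gamma)^{\frac1{p'}}\big(\Gamma^{1+\kappa}M^{1-p-\kappa}\big)^{\frac1p}=\gm\,\Gamma\,(\Gamma/M)^{\frac\kappa p},
\]
by \eqref{dist}. Summing,
\[
\mathcal O\le\gm\,\Gamma\Big[A^{-\frac\kappa p}+A^{\frac1{p'}}\big(T\Gamma^{p-2}\big)^{\frac1p}\Big].
\]
By \eqref{G}, $T\Gamma^{p-2}\le\gm\max\{T,T^{p-1}\}$. Let $c=c(\text{data})$ be such that $\fint_0^T\mathfrak m\ge8c\Gamma$, as in \eqref{e1}. We fix $A$ large and then $T$ small, so that $\mathcal O\le c\Gamma$.

By \eqref{dist} and \eqref{kappa},
\[
\fint_0^T\!\!\int(U-M)_+\dd x\dd t\le\frac{\gm}{T}\,\Gamma^{1+\kappa}M^{2-p-\kappa}\le2c\Gamma
\]
for some $M$ depending only on the data. Then \eqref{e3} yields $\fint_0^T\int U_M\zeta\ge5c\Gamma$. By \eqref{e4} and \eqref{G},
\[
\int_{B_4}U_M(x,T)\dd x\ge c\Gamma\ge T/\gm .
\]
Since $U_M\le M$, the lemma follows.
\end{proof}

We now quote two results from \cite[Corollary~2.1 and Lemma~3.1]{L}, in the special case we need. Let $v$ be a super-solution in $B_8\times(-8^{sp}\theta,0]$ that is non-negative in all of $\rn$. Put $Q=B_4\times(-4^{sp}\theta,0]$. The energy estimate contains the mixed term
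\begin{equation}\label{mixed}
\iint_Q\big(k-v(x,t)\big)_+\Big(\int_{B_4}\big(v(y,t)-k\big)_+^{p-1}\dd y\Big)\dd x\dd t\le\gm\big(k^2+\theta k^p\big),\qquad k>0 .
\end{equation}
Further, there is $\nu_o=\nu_o(\text{data})>0$ such that, for $\theta=\frac12(k/2)^{2-p}$,
\begin{equation}\label{DG}
\big|\{v\le k/2\}\cap Q\big|\le\nu_o|Q|\quad\Longrightarrow\quad v\ge k/4\ \text{ a.e.\ in }B_2\times(-2^{sp}\theta,0].
\end{equation}

\begin{proposition}\label{P:main}
There exist $\Lambda>1$ and $\eta\in(0,1)$, depending only on the data, with the following property. Let $F\subset\overline B_\rho$ be compact, let $\omega>0$ and
\[
0<d\le\omega\big(\rho^{sp-N}\capa(F;B_{2\rho})\big)^{\frac1{p-1}},\qquad\tau=d^{2-p}\rho^{sp}.
\]
Let $v$ be a super-solution in $\mathcal Q=B_{16\rho}\times(t_1-\Lambda\tau,t_1]$ with $0\le v\le\omega$ in $\mathcal Q$. Suppose that $\zeta(\omega-v)\in X(\rn\setminus F)$ for a.e.\ $t$ and all $\zeta\in C_c^\infty(B_{16\rho})$. Then either
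\[
\Tail(v_-;\mathcal Q)>\eta d,
\]
or
\[
v\ge\eta d\quad\text{a.e.\ in }B_\rho\times(t_1-\eta\tau,t_1].
\]
\end{proposition}
\begin{proof}
By scaling, let $\rho=d=1$ and $t_1=0$. Then $H=\capa(F;B_2)^{-1/(p-1)}\le\omega$. Assume that the tail is at most $\eta$.

Put $\widetilde K=2^pK$ where $\min\{v(x,t),v(y,t)\}<0$, and $\widetilde K=K$ elsewhere. This kernel satisfies \eqref{K} with $2^pC_1$ in place of $C_1$. If $x\in B_8$ and $v(y,t)<0$, then $|y|\ge16$ and
\[
K\,J(\Delta v)\le\widetilde K\,J(\Delta v_+)+2^pK\,v_-^{p-1}(y,t).
\]
It follows that
\[
\tilde v=v_++\gm\eta^{p-1}(t+\Lambda)
\]
is a super-solution for $\widetilde K$ in $B_8\times(-\Lambda,0]$, and it is non-negative in $\rn$.

Let $T,c_1,\alpha$ be given by Lemma~\ref{L:cap} for this class of kernels. For $t\in(T-\Lambda,0]$, let $U$ be the potential of $F$ in $B_4$ of height $H$, for the kernel $\widetilde K$, started at time $t-T$. If $\zeta\in C_c^\infty(B_8)$ is non-negative and equals $1$ on $B_4$, then
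\[
(U-\tilde v)_+\le\min\{U,\zeta(\omega-v)\}\in X(B_4\setminus F).
\]
By comparison, $U\le\tilde v$. Therefore
\[
\big|\{\tilde v(\cdot,t)\ge c_1\}\cap B_4\big|\ge\alpha|B_4|\qquad\text{for every }t\in(T-\Lambda,0].
\]

Let $k\le c_1/2$, $\theta=\frac12(k/2)^{2-p}$ and $\Lambda=1+8^{sp}\theta$. By the last display, the inner integral in \eqref{mixed}, written for $\tilde v$, is at least $(c_1/2)^{p-1}\alpha|B_4|$. Hence
\[
\big|\{\tilde v\le k/2\}\cap Q\big|\le\frac{\gm}{\alpha}\Big(\frac k{c_1}\Big)^{p-1}|Q| .
\]
Fix $k$ so small that \eqref{DG} applies. This also fixes $\Lambda$. We obtain $v\ge k/4-\gm\eta^{p-1}\Lambda$ in $B_2\times(-\theta,0]$, and it remains to take $\eta$ small.
\end{proof}

\section{Proof of Theorem~\ref{T1}: Sufficiency}

Let $x_o=0$ and assume \eqref{W}. Let $\mu$ be the essential upper limit of $u$ at $(0,t_o)$. It suffices to show $\mu\le g(0,t_o)$, since the same argument applies to $-u$. Suppose instead that $g(0,t_o)<k<\mu$ for some $k$.

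\subsection{Selection of Scales}
Fix $b\ge16$ with $2^{|2-p|}b^{-sp}\le\frac12$ and $b^{-sp/(p-1)}\le\frac14$. The numbers $k_j=\delta(b^{-j})^{1/(p-1)}$, $j\ge0$, are bounded, and $\sum k_j=\infty$ by (C3). Let
\[
\mathcal J=\big\{j:\ k_j\ge2^{-|i-j|}k_i\ \text{ for all }i\ge0\big\}.
\]
Given $i$, an index $j$ that maximizes $2^{-|i-j|}k_j$ belongs to $\mathcal J$ by the triangle inequality, and $k_i\le2^{-|i-j|}k_j$. Hence $\sum_ik_i\le3\sum_{j\in\mathcal J}k_j$. Enumerate $\mathcal J$ as $j_1<j_2<\cdots$ and put
\[
\rho_n=b^{-j_n},\qquad d_n=(\mu-k)k_{j_n},\qquad\tau_n=d_n^{2-p}\rho_n^{sp}.
\]
Then $d_n>0$ and
\begin{equation}\label{div}
\sum_nd_n=\infty .
\end{equation}
The definition of $\mathcal J$ and the choice of $b$ give $\tau_{n+1}\le\frac12\tau_n$. Thus the cylinders
\[
Q_n=B_{16\rho_n}\times(t_o-2\Lambda\tau_n,\,t_o+2\Lambda\tau_n)
\]
are nested and shrink to $(0,t_o)$. After discarding finitely many indices, we may assume that $t>0$ and $g\le k$ in $Q_1$. The numbers $\mu_n=\essup_{Q_n}u$ decrease to $\mu$.

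\subsection{Summation of the Tails}
By Lemma~\ref{L:ext}, the function $v=\mu_n-\max\{u,k\}$ satisfies the hypotheses of Proposition~\ref{P:main} with
\[
\rho=\rho_n,\quad F=\overline B_{\rho_n}\setminus E,\quad\omega=\mu_n-k,\quad d=d_n,
\]
for every $t_1$ with $|t_1-t_o|\le\Lambda\tau_n$. If the tail alternative occurs for no such $t_1$, then $v\ge\eta d_n$ in $Q_{n+1}$. In either case
\begin{equation}\label{rec}
\eta d_n\le\mu_n-\mu_{n+1}+\mathcal T_n,\qquad\mathcal T_n=\Tail\big((u-\mu_n)_+;Q_n\big).
\end{equation}
For $i<n$ we have $u\le\mu_i$ on $B_{16\rho_i}\setminus B_{16\rho_{i+1}}$ at the times of $Q_n$. Also $(\rho_n/\rho_{i+1})^{sp}\le4^{-(p-1)(n-i-1)}$. Consequently
\[
\mathcal T_n^{p-1}\le\gm\sum_{l=1}^{n-1}\big(4^{-l}(\mu_{n-l}-\mu_n)\big)^{p-1}+\gm\big(4^{-n}\|u\|_\infty\big)^{p-1}.
\]
For $a_l\ge0$ one has $(\sum_la_l^{p-1})^{1/(p-1)}\le\gm\sup_l2^la_l$. Hence
\[
\mathcal T_n\le\gm\sum_{l=1}^{n-1}2^{-l}(\mu_{n-l}-\mu_n)+\gm4^{-n}\|u\|_\infty .
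\]
Since $\sum_{n>l}(\mu_{n-l}-\mu_n)\le l(\mu_1-\mu)$, the series $\sum\mathcal T_n$ converges. Then \eqref{rec} contradicts \eqref{div}. \qed

\section{Proof of Theorem~\ref{T1}: Necessity}

Let $x_o=0$ and assume that the integral in \eqref{W} is finite. Fix $R\ge2$ with $\overline E\subset B_R$. For a small $\rho$ to be chosen, let $U$ be the potential of $F=\overline B_\rho\setminus E$ in $B_R$ of height $1$. We will show that
\begin{equation}\label{goal}
\big|\{U<\tfrac12\}\cap\mathcal N\big|>0\quad\text{for every neighborhood $\mathcal N$ of }(0,t_o).
\end{equation}

This suffices. Take $g\in C_c^\infty(B_\rho\times(0,\infty))$ with $0\le g\le1=g(0,t_o)$. The function $(g-U)_+\le\min\{g,1-U\}$ lies in $X(B_\rho\setminus F)\subset X(E)$, and $(u-U)_+\le|u-g|+(g-U)_+$. By comparison, $u\le U$. As $U=1$ a.e.\ on $F$, \eqref{goal} shows that $(0,t_o)$ is not regular.

\subsection{The First Step}
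By \eqref{kappa} we can fix $m>1$ and $\epsilon>0$ with
\[
(1+\epsilon)(p-1)\le m<p-1+\kappa-\epsilon .
\]
Put $\ell=m/(p-1)>1$, and fix $\vartheta\in(0,1)$ with $\vartheta^{-(p-1)-|2-p|}\le2^{sp(1-1/\ell)}$. Let $\nu\in(0,1)$ be a small constant, to be determined by the data, and let $\varepsilon>0$ satisfy $\varepsilon+\varepsilon^{p-1}\le\nu$. For $r_o\in(0,\frac14)$ and $j\ge0$ define
\begin{gather*}
r_j=4^{-j}r_o,\qquad d_j=\frac1\varepsilon\sum_{i\ge0}\vartheta^{|i-j|}\delta(r_i)^{\frac1{p-1}}+\frac{1-\vartheta}4\,\vartheta^j,\qquad\lambda_j=\sum_{i<j}d_i,\\
\tau_j=d_j^{2-p}r_j^{sp},\qquad Q_j=B_{r_j}\times(t_o-\tau_j,t_o),\qquad Y_j=\fint_{Q_j}\Big(\frac{(U-\lambda_j)_+}{d_j}\Big)^m\dd x\dd t .
\end{gather*}
Then
\[
\vartheta\le\frac{d_{j+1}}{d_j}\le\frac1\vartheta,\qquad 8^{-sp}\le\frac{\tau_{j+1}}{\tau_j}\le2^{-sp},\qquad\delta(r_j)<(\varepsilon d_j)^{p-1}.
\]
By (C3) we can fix $r_o$ so small that $\sum d_j\le\frac12$ and $\tau_0<t_o$.

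Since $\delta\ge\capa(\{0\};B_2)$ and the Wiener integral is finite, a point has capacity zero. The first inequality in \eqref{e1} then shows that $\sup_{t\le t_o}\int U^2\dd x\to0$ as $\rho\to0$. Recall that $0\le U\le\chi_{B_R}$. We may therefore fix $\rho$ such that
\begin{equation}\label{start}
Y_0\le\nu,\qquad\Tail(U/d_0;Q_0)^{p-1}\le\nu^{1/\ell}.
\end{equation}
We claim that $Y_j\le\nu$ for all $j$. This gives $U<\lambda_j+d_j\le\frac12$ on a subset of $Q_j$ of positive measure, and hence \eqref{goal}.

\subsection{The Induction}
Suppose $Y_i\le\nu$ for $i\le j$. Rescale $Q_j$ to $B_1\times(-1,0)$, keep the names $U$ and $F$, and put
\[
V=\frac{U-\lambda_j}{d_j},\qquad w=(V-\tfrac12)_+,\qquad\mathsf t(t)=\int_{\rn\setminus B_1}\frac{V_+^{p-1}(y,t)}{|y|^{N+sp}}\dd y .
\]
The function $V$ solves an equation of the class \eqref{K} in $(B_1\setminus F)\times(-1,0)$. Split the tail into the annuli coming from $B_{r_i}\setminus B_{r_{i+1}}$, $i<j$, and the remainder. Jensen's inequality, \eqref{start} and the choice of $\vartheta$ give
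\[
\|\mathsf t\|_{L^\ell(-1,0)}\le\gm\sum_{i\le j}\Big(\frac{r_j}{r_i}\Big)^{sp}\Big(\frac{d_i}{d_j}\Big)^{p-1}\Big(\frac{\tau_i}{\tau_j}\Big)^{\frac1\ell}\nu^{\frac1\ell}\le\gm\nu^{\frac1\ell}.
\]
Since $1+w\le2V$ where $w>0$, the bound $Y_j\le\nu$ and H\"older's inequality yield
\begin{equation}\label{small}
\int_{-1}^0\!\int_{B_1\cap\{w>0\}}(1+w)^m\dd x\dd t+\int_{-1}^0\mathsf t(t)\,\big|\{w(\cdot,t)>0\}\cap B_1\big|\dd t\le\gm\nu .
\end{equation}

By (C2) there is $\phi$ admissible for $(F\cap\overline B_1,B_2)$ with
\[
[\phi]^p\le\gm(\varepsilon d_j)^{p-1},\qquad|\{\phi>0\}|\le\gm\varepsilon d_j .
\]
Let $0\le\zeta\le1$ be a smooth cutoff function that vanishes for $|x|\ge\frac34$ and at $t=-1$, and equals $1$ on $Q'=B_{1/2}\times(-2^{-sp},0)$. Put $\Psi(\sigma)=1-(1+\sigma)^{-\epsilon}$, and let $c_F\in[0,1]$ be the constant value of $\Psi(w)$ on $\{U=1\}$. We test the equation for $V$ with
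\[
\Psi(w)\zeta^p-c_F(2-U)(\zeta\phi)^p,
\]
which is allowed by Appendix~\ref{A2}. The terms produced by the first summand are then equal to $c_F$ times those produced by $(2-U)(\zeta\phi)^p$. We will use the inequality $|A^p-B^p|\le\gm(A^{p-1}|A-B|+|A-B|^p)$ for $A,B\ge0$.

Consider $(2-U)(\zeta\phi)^p$ first. A primitive of $2-U$ with respect to $V$ is bounded by $2/d_j$. So the time terms are at most $\gm|\{\phi>0\}|/d_j\le\gm\varepsilon$. For $1\ge a\ge b\ge0$ and $A,B\ge0$, Young's inequality gives
\begin{align*}
(a-b)^{p-1}\big((2-a)A^p-(2-b)B^p\big)&\le2(a-b)^{p-1}|A^p-B^p|-(a-b)^pB^p\\&\le\gm|A-B|^p .
\end{align*}
Thus the diffusion term is at most $\gm d_j^{1-p}\sup_t[\zeta\phi]^p\le\gm\varepsilon^{p-1}$. The total is at most $\gm\nu$.

Now consider $\Psi(w)\zeta^p$. Let $x,y\in B_1$ with $V(x)>V(y)$, and write $a=w(x)$, $b=w(y)$, $A=\zeta(x)$, $B=\zeta(y)$. We have $\Delta V\ge a-b$, with equality if $b>0$. Also $\Psi(a)-\Psi(b)\ge\epsilon(a-b)(1+a)^{-1-\epsilon}$. By Young's inequality and the choice of $m$,
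\begin{align*}
J(\Delta V)\,\Delta\big(\Psi(w)\zeta^p\big)&\ge(a-b)^{p-1}\big[(\Psi(a)-\Psi(b))A^p-|A^p-B^p|\big]\\
&\ge\tfrac12(a-b)^{p-1}(\Psi(a)-\Psi(b))A^p-\gm(1+a)^m\chi_{\{a>0\}}|A-B|^p .
\end{align*}
The pairs with one point outside $B_1$ contribute at least $-\gm\,\mathsf t(t)|\{w(\cdot,t)>0\}\cap B_1|$. The term with $\pl_t\zeta^p$ is at most $\gm\int_{-1}^0\int_{B_1}w$. All these errors are controlled by \eqref{small}.

For $M\ge\frac12$ we have $\int_0^M\Psi\ge M/\gm$ and
\[
(a_M-b_M)^p\le\gm M^{1+\epsilon}(a-b)^{p-1}(\Psi(a)-\Psi(b)),\qquad w_M^p\le Mw^{p-1}.
\]
We conclude that
\[
\sup_{-2^{-sp}<t<0}M\big|\{w(\cdot,t)\ge M\}\cap B_{1/2}\big|+M^{-1-\epsilon}\int_{-2^{-sp}}^0\|w_M\|^p_{W^{s,p}(B_{1/2})}\dd t\le\gm\nu .
\]
As in \eqref{dist}, the Sobolev inequality now gives $|\{w\ge M\}\cap Q'|\le\gm\nu^{1+\kappa}M^{1+\epsilon-p-\kappa}$. Therefore
\[
Y_{j+1}\le\gm\iint_{Q'}(w-\tfrac12)_+^m\dd x\dd t\le\gm\nu^{1+\kappa}\int_{1/2}^\infty M^{m+\epsilon-p-\kappa}\dd M\le\gm\nu^{1+\kappa}.
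\]
The constant depends only on the data. Choosing $\nu$ with $\gm\nu^\kappa\le1$ closes the induction. \qed

\section{Proof of Theorems~\ref{T2} and \ref{T3}}

Let $1<p<p_*$. Then $p<2$ and $sp<N(2-p)$, so that
\[
\beta_1:=\frac{sp}{2-p}<N<\beta_o:=\frac{N-sp}{p-1}.
\]
At distance $D$ from a unit ball, the elliptic potential has size $D^{-\beta_o}$. We will make the parabolic potential as small as $D^{-\beta}$ at one instant, where $\beta$ is a fixed number with $\beta_o<\beta<N/(p-1)$. In Sections~\ref{S:bar}--\ref{S:ind}, $\gm$ depends only on $N,s,p$.

\subsection{A Barrier}\label{S:bar}
Put $\lambda=(2-p)(\beta-\beta_1)>0$. For $R>0$ and $\tau\ge0$, let $\xi=\tau R^\lambda$ and
\[
G(\xi)=\frac1{1+\xi}+\xi^{\frac1{2-p}},\qquad
w(R,\tau)=R^{-\beta}G(\xi)=\frac{R^{-\beta}}{1+\tau R^\lambda}+\Big(\frac{\tau}{R^{sp}}\Big)^{\frac1{2-p}} .
\]
The last summand has the form of the classical separable extinction profile. Direct computation shows that $G\ge\frac12$, that $G$ is comparable to $(1+\xi)^{1/(2-p)}$, and that
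\begin{equation}\label{w}
\beta_1w\le-R\,\pl_Rw\le\gm w,\qquad R^2|\pl_R^2w|\le\gm w,\qquad\pl_\tau w=R^{-\beta(p-1)-sp}G'(\xi).
\end{equation}
Moreover $|G'|\le\gm G^{p-1}$. Since $G'(0)=-1$, there is $\xi_o>0$ with $-G'\ge\frac14G^{p-1}$ on $[0,\xi_o]$.

Given constants $\mathsf A,\mathsf B,\mathsf L\ge2$, define for $t\le0$
\[
Z(x,t)=w(|x|,-\mathsf Bt).
\]
Let $a(x,y,t)=\mathsf A$ if
\[
-\mathsf Bt|x|^\lambda\ge\xi_o\quad\text{and}\quad\mathsf L|x|\le|y|\le2\mathsf L|x|,
\]
or if the same holds with $x$ and $y$ interchanged. Let $a=0$ otherwise.

\begin{lemma}\label{L:bar}
One can choose $\mathsf A,\mathsf B,\mathsf L$, depending on $N,s,p$, such that for all $x\ne0$, $t<0$ and $P\ge2\mathsf L|x|$,
\[
\pl_tZ(x,t)+{\rm P.V.}\int_{B_P}\frac{(1+a)J(\Delta Z)}{|x-y|^{N+sp}}\dd y\ge0 .
\]
\end{lemma}
\begin{proof}
Write $R=|x|$, $\tau=-\mathsf Bt$, $\xi=\tau R^\lambda$ and $h=Z^{p-1}(x,t)R^{-sp}$. We first treat the integral without $a$. As $p<2$, we have $|J(\sigma')-J(\sigma)|\le\gm|\sigma|^{p-2}|\sigma'-\sigma|$. By \eqref{w} and Taylor's formula, for $|z|\le R/2$,
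\[
\big|J\big(Z(x+z)-Z(x)\big)-J\big(DZ(x)\cdot z\big)\big|\le\gm Z^{p-1}(x)\Big(\frac{|z|}R\Big)^p\Big|\frac{x}{|x|}\cdot\frac z{|z|}\Big|^{p-2}.
\]
The last factor is integrable on the sphere, and $J(DZ(x)\cdot z)$ is odd in $z$. So the principal value over $|y-x|\le R/2$ exists and is at most $\gm h$ in modulus. In the remaining region only the points with $|y|<R$ contribute negatively. There $Z(y)\le\gm(R/|y|)^\beta Z(x)$, and $\beta(p-1)<N$. Hence the integral without $a$ is at least $-\gm_oh$, for some $\gm_o=\gm_o(N,s,p)\ge1$. Take $\mathsf B=4\gm_o$.

If $\xi<\xi_o$, then $a(x,\cdot,t)=0$ and $\pl_tZ\ge\mathsf Bh/4$, which proves the claim.

If $\xi\ge\xi_o$, then $|\pl_tZ|\le\gm h$. On the shell $\mathsf LR\le|y|\le2\mathsf LR$ we have $a=\mathsf A$, and $Z(y)\le\mathsf L^{-\beta_1}Z(x)\le\frac12Z(x)$ for large $\mathsf L$. This shell contributes at least $\mathsf A\mathsf L^{-sp}h/\gm$ to the integral with $a$. All other points with $a\ne0$ satisfy $R/(2\mathsf L)\le|y|\le R/\mathsf L$ and $\tau|y|^\lambda\ge\xi_o$. At such points
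\[
Z(y)\le\gm\tau^{\frac1{2-p}}|y|^{-\beta_1}\le\gm\mathsf L^{\beta_1}Z(x).
\]
Their contribution is at least $-\gm\mathsf A\mathsf L^{\beta_1(p-1)-N}h=-\gm\mathsf L^{\beta_1-N}\mathsf A\mathsf L^{-sp}h$. Since $\beta_1<N$, it suffices to take $\mathsf L$ large, and then $\mathsf A$ large.
\end{proof}

\subsection{Inserting One Ball}
Fix $g\in C_c^\infty(B_1\times(0,\infty))$ with $0\le g\le\frac14=g(0,1)$. A \emph{pair} $(E,K)$ consists of an open set $E\subset B_1$ and a kernel satisfying \eqref{K} with $C_o=1$ and $C_1=1+\mathsf A$. Its solution is the solution of \eqref{eq}, and it takes values in $[0,\frac14]$. Two pairs \emph{agree off $B_\rho$} if their sets coincide outside $B_\rho$ and their kernels coincide for $(x,y)\notin B_\rho\times B_\rho$.

\begin{lemma}\label{L:stab}
Let $\mathcal C\subset\rn$ and $I\subset(0,\infty)$ be compact, and let $d,\eta>0$. There is $\rho>0$ with the following property. If two pairs agree off $B_\rho$ and both sets contain the $d$-neighborhood of $\mathcal C$, then their solutions satisfy $|u-u'|\le\eta$ on $\mathcal C\times I$.
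\end{lemma}
\begin{proof}
Let $T=1+\max I$. Testing with $u-g$ bounds $\int_0^T[u]^p\dd t$ independently of the pair. Let $0\le\psi\le1$ vanish on $B_{3\rho/2}$ and equal $1$ outside $B_{2\rho}$, with $[\psi]^p\le\gm\rho^{N-sp}$. Test both equations with $(u-u')\psi$ and subtract. The difference of the kernels does not enter. By the monotonicity of $J$ and H\"older's inequality,
\[
\sup_{t\le T}\int(u-u')^2\psi\dd x\le\gm\int_0^T\big([u]^{p-1}+[u']^{p-1}\big)[\psi]\dd t\le C\rho^{\frac{N-sp}p},
\]
with $C$ independent of the pairs. So $u-u'$ is uniformly small in $L^2$ when $\rho$ is small. By the interior H\"older estimate \cite[Theorem~1.1]{L}, $u$ and $u'$ have a modulus of continuity near $\mathcal C\times I$ that does not depend on the pairs. The lemma follows.
\end{proof}

\begin{lemma}\label{L:ins}
Let $(E,K)$ be a pair with $0\in E$ and solution $u$. Let $D\ge4$ and $\eta,\rho_o>0$. There exist $r\in(0,\rho_o/(4D))$ and a pair $(E',K')$ that agrees with $(E,K)$ off $B_{\rho_o}$, such that
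\[
E'=E\setminus\overline B_r(Dre_1)\qquad\text{and}\qquad u'(0,1)\le u(0,1)+3\eta+D^{-\beta}.
\]
\end{lemma}
\begin{proof}
Put $\mu=u(0,1)$, and let $\gm_1=\gm_1(N,s,p)$ be the constant appearing below. Choose $\sigma>0$ with $\overline B_{2\sigma}\subset E$, and then $\tau\in(0,\frac12)$, so that
\[
u\le\mu+\tfrac12\eta\ \text{ on }\overline B_\sigma\times I,\qquad I=[1-\tau,1],\qquad\gm_1\tau\sigma^{-sp}\le\eta .
\]
By Lemma~\ref{L:stab} we can fix $\rho<\min\{\sigma/8,\rho_o/2,\tau^{1/(sp)}\}$ such that changing $K$ on $B_{2\rho}\times B_{2\rho}$, within the class, changes the solution by at most $\eta/2$ on $\overline B_\sigma\times I$.

Let $x_r=Dre_1$, where $r$ is so small that $|x_r|\le\rho/(12\mathsf L)$. For $x,y\in B_\rho(x_r)$ and $t<1$ set
\[
K'(x,y,t)=\Big[1+a\Big(\frac{x-x_r}r,\frac{y-x_r}r,\frac{t-1}{r^{sp}}\Big)\Big]|x-y|^{-N-sp},
\]
and set $K'=K$ otherwise. The solution for $(E,K')$ is at most $\mu+\eta$ on $\overline B_\sigma\times I$. The pairs $(E,K')$ and $(E',K')$ agree off $B_{2Dr}$. By Lemma~\ref{L:stab} again, we can fix $r$ so small that
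\begin{equation}\label{ann}
u'\le\mu+2\eta\quad\text{on }\{\rho/(4\mathsf L)\le|x|\le\sigma\}\times I .
\end{equation}

Let $0\le\psi\le1$ be Lipschitz, equal to $0$ on $B_{\sigma/2}$ and to $1$ outside $B_\sigma$. For $t\in I$ define
\[
W=\mu+2\eta+\gm_1\sigma^{-sp}(t-1+\tau)+\psi(x)+w\Big(\max\Big\{\frac{|x-x_r|}r,\frac12\Big\},\frac{\mathsf B(1-t)}{r^{sp}}\Big).
\]
We claim that $W$ is a super-solution for $K'$ in $\Omega\times I$, where $\Omega=B_{\rho/(2\mathsf L)}(x_r)\setminus\overline B_r(x_r)$. Let $x\in\Omega$. By Lemma~\ref{L:bar} and scaling, the time derivative of the last summand plus the integral over $B_\rho(x_r)$ is non-negative. Indeed $\psi=0$ on that ball, and lowering $w$ near $x_r$ only increases the integral. For $y\notin B_\rho(x_r)$ we have $\Delta W\ge-\psi(y)$, so these points contribute at least $-\gm_1\sigma^{-sp}$. Thus $\pl_tW+\mathscr LW\ge0$ pointwise. The principal values converge locally uniformly, so the inequality also holds weakly.

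Next, $u'\le W$ for $|x-x_r|\ge\rho/(3\mathsf L)$, by \eqref{ann} and the presence of $\psi$. Near $\overline B_r(x_r)$ we have $W>\frac14\ge u'$, because $G\ge\frac12$. At time $1-\tau$ we have $W\ge(\mathsf B\tau\rho^{-sp})^{1/(2-p)}\ge1$ in $\Omega$. By comparison, $u'\le W$ in $\Omega\times I$. Both functions are continuous at $(0,1)\in\Omega\times I$, and $W(0,1)\le\mu+3\eta+w(D,0)=\mu+3\eta+D^{-\beta}$.
\end{proof}

\subsection{The Induction}\label{S:ind}
Since $\beta>\beta_o$, we can choose $D_n=D_on^{1/\beta_o}$ with $D_o\ge4$, and $\eta_n>0$, such that
\[
\sum_{n\ge1}\big(3\eta_n+D_n^{-\beta}\big)<\tfrac18 .
\]
Start from $E_0=B_1$ and $K_0=|x-y|^{-N-sp}$, whose solution is $u_0=0$, and let $\rho_1=\frac12$. At the $n$-th step, apply Lemma~\ref{L:ins} to $(E_{n-1},K_{n-1})$ with $D_n$, $\eta_n$ and $\rho_o=\rho_n$. This produces a ball $F_n=\overline B_{r_n}(D_nr_ne_1)$ and a pair $(E_n,K_n)$ with $u_n(0,1)<\frac18$. By continuity there is a point $y_n$ with $0<|y_n|<r_n$ and $u_n(y_n,1)<\frac18$. By Lemma~\ref{L:stab}, we can choose $\rho_{n+1}<\frac12|y_n|$ such that the solution of every pair agreeing with $(E_n,K_n)$ off $B_{\rho_{n+1}}$ is less than $\frac18$ at $(y_n,1)$.

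Let
\[
E=B_1\setminus\Big(\{0\}\cup\bigcup_nF_n\Big),\qquad K=\lim_nK_n .
\]
This pair agrees with $(E_n,K_n)$ off $B_{\rho_{n+1}}$ for every $n$. Hence $u(y_n,1)<\frac18<g(0,1)$, while $y_n\to0$.

On the other hand, the intervals $[2D_nr_n,4D_nr_n]$ are disjoint. For $\rho$ in the $n$-th of them, $\overline B_\rho\setminus E$ contains $F_n$, whose capacity is at least $r_n^{N-sp}/\gm$ by the Sobolev inequality. Thus
\[
\delta(\rho)^{\frac1{p-1}}\ge\frac{D_n^{-\beta_o}}{\gm}=\frac{D_o^{-\beta_o}}{\gm\,n},
\]
and \eqref{W} holds. This proves Theorem~\ref{T2}. \qed

\subsection{The Local Equation}
Set $s=1$ in the definitions of $\beta_1,\beta_o,\beta,\lambda,w$ and $Z$. Put $c_o=(p-1)(\beta-\beta_o)>0$, $\mathsf B=4c_o$, and define $\mathsf A$ by $\mathsf A(N-\beta_1)=c_o+\mathsf B/(2-p)$. With $R=|x|$ and $\xi=-\mathsf BtR^\lambda$, let
\[
a(x,t)=\frac{1+\mathsf A\xi^{\frac{p-1}{2-p}}}{\big(R^{\beta+1}|DZ|\big)^{p-1}} .
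\]
By \eqref{w}, numerator and denominator are both comparable to $G^{p-1}(\xi)$. So $a$ lies in an interval $[C_o,C_1]\subset(0,\infty)$, which we take to contain $1$. The radial flux is
\[
R^{N-1}a|DZ|^{p-1}=R^{-c_o}\big(1+\mathsf A\xi^{\frac{p-1}{2-p}}\big).
\]
Since $\lambda\frac{p-1}{2-p}-c_o=N-\beta_1$, we find
\[
\pl_tZ-\operatorname{div}\big(a|DZ|^{p-2}DZ\big)=c_oR^{-p-\beta(p-1)}\Big[\frac4{(1+\xi)^2}-1+\xi^{\frac{p-1}{2-p}}\Big]\ge0 .
\]
This replaces Lemma~\ref{L:bar}.

A pair now consists of a set $E\subset B_1$ and a coefficient with values in $[C_o,C_1]$. Two pairs agree off $B_\rho$ if both entries coincide outside $B_\rho$. Lemma~\ref{L:stab} holds with the same test function, using $\|D\psi\|_p^p\le\gm\rho^{N-p}$ and the interior H\"older estimate of \cite[Chapter~IV]{DB}. In Lemma~\ref{L:ins}, change the coefficient to $a((x-x_r)/r,(t-1)/r^p)$ for $x\in B_\rho(x_r)$ and $t<1$. Then $W$ is a super-solution in $\Omega\times I$ by the last display, and the comparison is the same. Section~\ref{S:ind} applies without change, starting from the coefficient $1$. This proves Theorem~\ref{T3}. \qed

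\appendix
\section{Fractional Capacities}\label{A1}
We use the Sobolev and Poincar\'e inequalities $\|f\|_{L^q}+\|f\|_{L^p}\le\gm[f]$ for $f\in X(B_4)$, the first one only when $p>p_*$; see \cite{DPV}. They have the following consequences. Let $F\subset\overline B_1$ be compact and let $\phi_o$ be admissible for $(F,B_4)$.

(C1) If $\phi\in\phi_o+X(B_4\setminus F)$, then $\capa(F;B_2)\le\gm[\phi]^p$. To see this, approximate $\phi$, truncate it to $[0,1]$, and multiply by a cutoff function $\zeta$ in $B_2$, using $[\zeta\phi]\le\gm([\phi]+\|\phi\|_{L^p})$.

(C2) If $p>p_*$ and $c>\capa(F;B_2)$, there is $\phi$ admissible for $(F,B_2)$ with $[\phi]^p\le\gm c$ and $|\{\phi>0\}|\le\gm c^{q/p}$. Indeed, take $\phi=(2\phi_1-1)_+$, where $\phi_1$ is admissible and $[\phi_1]^p<c$.

(C3) We have $\delta\le\gm$, and the cutoff argument of (C1) gives $\delta(\rho)\le\gm(b)\,\delta(\rho')$ for $\rho\le\rho'\le b\rho$. Hence the Wiener integral over $(0,r)$ is at most a constant times $\sum_{j\ge0}\delta(b^{-j}r)^{1/(p-1)}$. This sum is in turn at most a constant times the integral over $(0,br)$.

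\section{Time Mollification and Comparison}\label{A2}
We record the standard facts that justify our test functions. The space $X(\Omega)$ is stable under multiplication by bounded Lipschitz functions and under Lipschitz compositions that fix $0$. If $f\in W^{s,p}(\rn)$ and $|f|\le h\in X(\Omega)$, then $f\in X(\Omega)$. If $0\le f_i\in X(\Omega_i)$, then $\min\{f_1,f_2\}\in X(\Omega_1\cap\Omega_2)$.

Let $u$ be a solution in $\Omega$ with exterior datum $g$. Let $\varphi=\sum_i\Psi_i(u)\zeta_i$ be a finite sum, with bounded Lipschitz $\zeta_i(x,t)$ and Lipschitz $\Psi_i=\Theta_i'$, where $\Theta_i(0)=0$. We test with $\varphi$ in two situations.
\begin{itemize}
\item The $\zeta_i$ are compactly supported in a cylinder, and the $\Psi_i$ vanish on the range of $g$ over that cylinder.
\item The function $u$ is the potential of $F$ in $B$ of height $H$, the sum $\sum\Psi_i(H)\zeta_i$ vanishes near $F$, and $\sum\Psi_i(0)\zeta_i$ has compact support in $B$.
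\end{itemize}
In both cases the functions $\sum\Psi_i(u_h)\zeta_i$, formed with the Steklov averages $u_h$, belong to $X(\Omega)$ and converge weakly to $\varphi$. Letting $h\to0$ in the averaged equation gives
\[
\sum_i\int\Theta_i(u)\zeta_i\dd x\,\Big|_{t_1}^{t_2}-\sum_i\int_{t_1}^{t_2}\!\!\int\Theta_i(u)\,\pl_t\zeta_i\dd x\dd t+\int_{t_1}^{t_2}\E(u,\varphi)\dd t=0 .
\]
The test functions $u-g$, $U-H\phi$ and $(u-u')\psi$ are justified in the same way.

Finally, let $u$ be a sub-solution and $v$ a super-solution in $\Omega\times[t_1,t_2]$ for the same kernel, with $\Omega$ bounded. Suppose that $(u-v)_+\in X(\Omega)$ for a.e.\ $t$, and that $u\le v$ in $\Omega$ at $t=t_1$. Then $u\le v$ in $\Omega\times[t_1,t_2]$. This follows by testing with $(u_h-v_h)_+$ and using the monotonicity of $J$.

\begin{thebibliography}{99}
\bibitem{BBGP} A. Bj\"orn, J. Bj\"orn, U. Gianazza and M. Parviainen, \emph{Boundary regularity for degenerate and singular parabolic equations}, Calc. Var. Partial Differential Equations 52 (2015).
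\bibitem{Bj} J. Bj\"orn, \emph{Boundary estimates and a Wiener criterion for the fractional Laplacian}, Proc. Amer. Math. Soc. 152 (2024).
\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989).
\bibitem{CDS} F. M. Cassanello, F. De Filippis and C. Stanko, \emph{No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations}, arXiv:2611.39914.
\bibitem{Co} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017).
\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012).
\bibitem{GZ} R. Gariepy and W. P. Ziemer, \emph{A regularity condition at the boundary for solutions of quasilinear elliptic equations}, Arch. Rational Mech. Anal. 67 (1977).
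\bibitem{GL1} U. Gianazza and N. Liao, \emph{A boundary estimate for degenerate parabolic diffusion equations}, Potential Anal. 53 (2020).
\bibitem{GL2} U. Gianazza and N. Liao, \emph{A boundary estimate for singular sub-critical parabolic equations}, Int. Math. Res. Not. (2022).
\bibitem{GLL} U. Gianazza, N. Liao and T. Lukkari, \emph{A boundary estimate for singular parabolic diffusion equations}, NoDEA 25 (2018).
\bibitem{KL} T. Kilpel\"ainen and P. Lindqvist, \emph{On the Dirichlet boundary value problem for a degenerate parabolic equation}, SIAM J. Math. Anal. 27 (1996).
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994).
\bibitem{KLL} M. Kim, K.-A. Lee and S.-C. Lee, \emph{The Wiener criterion for nonlocal Dirichlet problems}, Comm. Math. Phys. 400 (2023).
\bibitem{L} N. Liao, \emph{H\"older regularity for parabolic fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024); numbering as in arXiv:2205.10111.
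\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{LSS} V. Liskevich, I. I. Skrypnik and Z. Sobol, \emph{Estimates of solutions for the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials}, Commun. Pure Appl. Anal. 12 (2013).
\bibitem{Ma} V. G. Maz'ya, \emph{On the continuity at a boundary point of solutions of quasi-linear elliptic equations}, Vestnik Leningrad. Univ. 25 (1970).
\bibitem{Pr} H. Prasad, \emph{Harnack inequality for parabolic fractional $p$-Laplace equations}, arXiv:2609.15694.
\bibitem{SSY} M. Savchenko, I. Skrypnik and Y. Yevgenieva, \emph{Harnack-type inequalities for nonlocal parabolic equations in the upper fast-diffusion range}, arXiv:2610.29553.
\bibitem{Sk} I. I. Skrypnik, \emph{Regularity of a boundary point for singular parabolic equations with measurable coefficients}, Ukrainian Math. J. 56 (2004).
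\end{thebibliography}
\end{document}
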